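\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hs}{\mathcal H_s}
\newcommand{\M}{\mathcal M}

\title{Minimax rates of estimation of trace functionals and spectral measures of Gaussian covariance operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

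\begin{abstract}
Let $X_1,\dots,X_n$ be independent centered Gaussian vectors in a separable Hilbert space. Their covariance $\Sigma$ has norm at most $1$ and effective rank at most $r$. We determine the minimax $L_2$-error of estimation of $\tr f(\Sigma)$ for the least favorable function $f$ of H\"older smoothness $s$. For all $s>1$, $n\ge1$ and $r\ge2$, it is of the order
\[
\sqrt{\frac rn}+r\Bigl(\frac{\log(1+\sqrt{r/n})}{\log(n+r)}\Bigr)^{s\wedge(2s-2)}.
\]
For integer $s\ge3$ and $r\lesssim n$, the second term is smaller by a factor $(\log n)^s$ than the one in Koltchinskii's bound, whose optimality was an open question. The lower bound holds for one explicit function for each $s$. For $s>3/2$, the upper bound is attained simultaneously for all $f$, with subexponential tails, by an estimator of the spectral measure that depends on neither $s$ nor $r$. We also find the minimax rate for the spectral measure, and we show that the minimax $\ell_1$-error for the eigenvalues of a $d\times d$ covariance matrix is of the order $d\log(1+\sqrt{d/n})/\log(1+d)$.
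\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ $N(0,\Sigma)$ vectors in a separable real Hilbert space $\mathbb H$, which is infinite-dimensional unless stated otherwise. Denote by $\lambda_1\ge\lambda_2\ge\dots$ the eigenvalues of $\Sigma$ and by $\mu_\Sigma$ their counting measure on $(0,\infty)$. We want to estimate $\mu_\Sigma$ and the trace functionals
\[
\tau_f(\Sigma):=\tr f(\Sigma)=\int f\,d\mu_\Sigma,\qquad f(0)=0.
\]
The size of the problem is measured by the effective rank ${\bf r}(\Sigma):=\tr\Sigma/\|\Sigma\|$.

Koltchinskii \cite{K24} studied linear combinations $\hat T_{f,m}$ of $m\ge2$ plug-in estimators with different sample sizes. If $f''$ and $f^{(m+1)}$ are bounded by constants, $\|\Sigma\|\lesssim1$ and $r={\bf r}(\Sigma)\lesssim n$, his Theorem 2.1 gives
\begin{equation}\label{old}
\|\hat T_{f,m}-\tau_f(\Sigma)\|_{\psi_{1/2}}\lesssim_m
\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n}+\frac rn+r\Bigl(\sqrt{\frac rn}\Bigr)^{m+1}.
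\end{equation}
He also proved a minimax lower bound of the order $\sqrt{r/n}$. A lower bound matching the last term of \eqref{old} was obtained only for functionals that agree with different $\tau_f$ on different small balls. Optimality for trace functionals themselves was left open. For general smooth functionals of $\Sigma$, the analogous power of $\sqrt{r/n}$ is optimal \cite{K22}; see \cite{CK} for more recent work on bias reduction.

We show that \eqref{old} is not optimal and find the optimal rate. The ratio $\sqrt{r/n}$ in the last term has to be divided by a logarithm. Our results hold for every real smoothness $s>1$ and require no relation between $r$ and $n$.

Logarithmic gains of this kind come from best polynomial approximation and from its dual, moment matching. The method goes back to Lepski, Nemirovski and Spokoiny \cite{LNS} and was developed in \cite{CL,JVHW,WY,HJW}. For covariance matrices, Kong and Valiant \cite{KV} estimated $\tr\Sigma^k$ without bias by sums over cycles and fitted a measure to these estimates. In this way they recovered the spectrum, to any fixed average accuracy, from a number of observations sublinear in the dimension. We use the symmetrized form of their statistics, which also appears in \cite{Yang}. Deitmar \cite{D} estimated trace functionals by Marchenko--Pastur inversion. He gave numerical evidence that, when the dimension is proportional to $n$, the whole spectral distribution may not be estimable faster than $1/\log n$. Theorem \ref{th:eig} below shows that this is the exact rate in the Wasserstein distance.

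The work closest to ours in method concerns a different model, the estimation of the spectrum of a quantum state. Following \cite{PSTW,FOW}, its sample complexity was determined by Wang \cite{Wang} and by Bakshi, Singh and Tan \cite{BST}. Wang encodes measures with matching moments along Haar random directions and treats one direction at a time. Our Lemma \ref{lem:tv} is a Gaussian counterpart of this argument. Bakshi, Singh and Tan bound the variances of polynomial statistics through an Efron--Stein decomposition, and they exploit the better accuracy of polynomial approximation near zero. Both ideas also appear in our upper bound. We are not aware of a reduction of the Gaussian problem to the quantum one.

The main technical step here is a bound for the unbiased estimator of $\tau_P(\Sigma)$, where $P$ is a polynomial of degree $k$. It shows that the stochastic error grows with $k$ only as $(1+\sqrt{r/n})^{Ck}$, up to polynomial factors. The bound is dimension-free, is uniform in $P$, holds in $L_p$ and allows degrees up to the order $\sqrt n$.

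Section \ref{sec:main} contains the estimator and the results. The bound for polynomials is proved in Section \ref{sec:conc}, and approximation errors are treated in Section \ref{sec:approx}. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants $c,C$ may change from line to line. They are numerical in Section \ref{sec:conc} and may depend on $s$ elsewhere. For operators, $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms. For a function, $\|g\|_I:=\sup_I|g|$ and $\osc(g;I):=\sup_Ig-\inf_Ig$, and $E_k(g;I)$ is the error of best uniform approximation of $g$ on $I$ by polynomials of degree at most $k$. For a signed measure, $\|\mu\|_{\mathcal F}:=\sup_{f\in\mathcal F}|\int f\,d\mu|$. For a random variable, $\|\xi\|_{\psi_\alpha}:=\sup_{p\ge1}p^{-1/\alpha}\|\xi\|_{L_p}$. Finally, $n^{\underline k}:=n(n-1)\cdots(n-k+1)$, and $\sum^*$ is a sum over tuples of distinct indices in $\{1,\dots,n\}$.

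\section{Main results}\label{sec:main}

Let $s=m+\beta$, where $m\ge1$ is an integer and $\beta\in(0,1]$. Let $\Hs$ be the class of all $f\in C^m(\R_+)$ such that
\[
f(0)=0,\qquad\max_{1\le j\le m}\|f^{(j)}\|_{\R_+}\le1,\qquad|f^{(m)}(x)-f^{(m)}(y)|\le|x-y|^\beta.
\]
For $n\ge1$ and $r\ge1$, set
\[
\gamma:=s\wedge(2s-2),\qquad
\delta_{n,r}:=\frac{\log(1+\sqrt{r/n})}{\log(1+r)},\qquad
\bar\delta_{n,r}:=\frac{\log(1+\sqrt{r/n})}{\log(n+r)}.
\]
Let $\hat\Sigma_n:=n^{-1}\sum_iX_i\otimes X_i$ and $L(f):=\tr\bigl(f'(\Sigma)(\hat\Sigma_n-\Sigma)\bigr)$. For $k\le n$, the statistic
\[
\hat M_k:=\frac1{n^{\underline k}}{\sum}^*\langle X_{i_1},X_{i_2}\rangle\langle X_{i_2},X_{i_3}\rangle\cdots\langle X_{i_k},X_{i_1}\rangle
\]
is an unbiased estimator of $\tr\Sigma^k$.

Our estimator matches as many of these moments as a signed measure of moderate size can. Given $\hat a>0$, consider the grid $\mathcal X:=\{i\hat a/(4n^2):1\le i\le4n^2\}$. Call $k\le n$ \emph{admissible} if there is a signed measure $\mu$ on $\mathcal X$ with
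\begin{equation}\label{fit}
\int x^j\,d\mu=\hat M_j\quad(1\le j\le k),\qquad\int x\,d|\mu|\le8\tr\hat\Sigma_n.
\end{equation}
Since $\hat M_1=\tr\hat\Sigma_n$, the value $k=1$ is admissible. Let $\hat k$ be the largest admissible value. Let $\hat\mu_n$ be the solution of \eqref{fit} for $k=\hat k$ whose vector of weights has the least Euclidean norm, and put $\hat T_f:=\int f\,d\hat\mu_n$.

\begin{theorem}\label{th:up}
Let $s>1$, $0<\|\Sigma\|\le1$ and $r={\bf r}(\Sigma)$. Suppose that either
\[
\text{\rm(A)}\ \ \hat a=3,\qquad\text{or}\qquad\text{\rm(B)}\ \ \hat a=6\|\hat\Sigma_n\|\ \text{ and }\ r\lesssim n.
\]
Then
\begin{equation}\label{up}
\Bigl\|\sup_{f\in\Hs}|\hat T_f-\tau_f(\Sigma)-L(f)|\Bigr\|_{\psi_1}\lesssim\mathcal E_{n,r}:=\ell\,\frac rn+r\delta_{n,r}^\gamma,
\end{equation}
where $\ell=1$ if $s\ne2$ and $\ell=\log(2+n/r)$ if $s=2$.
\end{theorem}

\begin{corollary}\label{cor}
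Under the same conditions, for all $f\in\Hs$,
\[
\|\hat T_f-\tau_f(\Sigma)\|_{\psi_1}\lesssim\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n}+\mathcal E_{n,r}.
\]
If $s>3/2$, then also $\bigl\|\|\hat\mu_n-\mu_\Sigma\|_{\Hs}\bigr\|_{\psi_1}\lesssim\|\Sigma\|_2/\sqrt n+\mathcal E_{n,r}$.
\end{corollary}

\begin{remark}
For $s=m+1\ge3$, the corollary gives
\[
\|\hat T_f-\tau_f(\Sigma)\|_{\psi_1}\lesssim\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n}+\frac rn+r\Bigl(\frac{\sqrt{r/n}}{\log(1+r)}\Bigr)^{m+1}.
\]
This improves both the rate and the norm in \eqref{old}. In case (A), only the values of $f$ on $[0,3]$ matter, and $\hat T_f-\tau_f(\Sigma)-L(f)$ vanishes for linear $f$. Hence bounds on $f''$ and $f^{(m+1)}$ suffice, as in \eqref{old}. The case $\|\Sigma\|\lesssim1$ follows by rescaling. Estimator (B) is scale equivariant, so it needs no knowledge of $\|\Sigma\|$.
\end{remark}

Let $\mathcal S(r):=\{\Sigma:0<\|\Sigma\|\le1,\ {\bf r}(\Sigma)\le r\}$ and
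\[
\M_{n,r}(f):=\inf_T\sup_{\Sigma\in\mathcal S(r)}\E_\Sigma^{1/2}\bigl(T(X_1,\dots,X_n)-\tau_f(\Sigma)\bigr)^2.
\]
Define $f_s(x):=x^s$ for $1<s<2$ and $f_s(x):=(x-1/2)_+^s$ for $s\ge2$. On $[0,1]$, the function $f_s$ is a constant multiple of a member of $\Hs$.

\begin{theorem}\label{th:minimax}
For all $s>1$, $n\ge1$ and $r\ge2$,
\begin{equation}\label{rate}
\sup_{f\in\Hs}\M_{n,r}(f)\asymp\M_{n,r}(f_s)\asymp\sqrt{\frac rn}+r\bar\delta_{n,r}^{\,\gamma}.
\end{equation}
Moreover, with the infimum taken over all estimators $\tilde\mu$ of the spectral measure,
\begin{equation}\label{ratemu}
\inf_{\tilde\mu}\sup_{\Sigma\in\mathcal S(r)}\E_\Sigma^{1/2}\|\tilde\mu-\mu_\Sigma\|_{\Hs}^2\asymp
r\bar\delta_{n,r}^{\,\gamma}+
\begin{cases}\sqrt{r/n},&s\ne3/2,\\ \sqrt{r/n}\,\log r,&s=3/2.\end{cases}
\end{equation}
Estimator {\rm(A)} attains both rates if $s>3/2$ or $r\ge\sqrt n$.
\end{theorem}

For $s\le3/2$ and $r<\sqrt n$, we use another estimator, which depends on $s$ and $r$. The exponent changes at $s=2$ because, for $s<2$, the hardest covariances have many eigenvalues near zero.

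\begin{remark}
The variable $L(f)$ is an average of i.i.d.\ centered variables with bounded kurtosis, and its variance is $\sigma^2:=2\|\Sigma f'(\Sigma)\|_2^2/n$. This is the efficient variance; see \cite[Proposition 2.6]{K24}. If $\mathcal E_{n,r}=o(\sigma)$ as $n\to\infty$, then, by \eqref{up}, $(\hat T_f-\tau_f(\Sigma))/\sigma$ converges to $N(0,1)$ in distribution and its second moment tends to $1$. For $s\ge2$ and $\|\Sigma f'(\Sigma)\|_2^2\asymp r$, the condition reads
\[
r=o(r_n^*),\qquad r_n^*:=n^{\frac{s-1}{s+1}}(\log n)^{\frac{2s}{s+1}}.
\]
The corresponding condition in \cite{K24} is $r=o(n^{(s-1)/(s+1)})$. The new threshold is sharp: by \eqref{rate}, the rate $\sqrt{r/n}$ is unattainable for $f_s$ when $r/r_n^*\to\infty$.
\end{remark}

The next lower bound applies to each individual function.

\begin{proposition}\label{pr:fixed}
There is a numerical constant $C$ with the following property. Let $f$ be continuous on $[0,1]$, with $f(x)=O(x)$ at zero. Let $r\ge1$, $y\in(0,1]$, $\rho:=\frac1{16}(1\wedge\sqrt{r/n})$ and $I:=[y(1-\rho),y]$. Then, for all integers $k\ge C\log(1+r)/\log(2+r/n)$,
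\[
\M_{n,r}(f)\ge\frac r3\Bigl(E_k(f;I)-2^{-k}\osc(f;I)\Bigr).
\]
The bound remains true for the $L_1$-risk over covariance matrices of size $\lfloor r\rfloor$ with $\|\Sigma\|\le1$.
\end{proposition}

As a consequence, smoothness is necessary for each given function, and not only in the worst case.

\begin{theorem}\label{th:conv}
Let $s>2$ be a noninteger, let $\frac{s-1}{s+1}<\alpha<1$ and let $r=n^\alpha$. Suppose $f$ is continuous with compact support in $(0,1)$. Then $\M_{n,r}(f)=O(r\delta_{n,r}^s)$ as $n\to\infty$ if and only if $f$ is a constant multiple of a member of $\Hs$.
\end{theorem}

Finally, we obtain the minimax rate for the problem of \cite{KV} in the Gaussian model.

\begin{theorem}\label{th:eig}
Let $\mathbb H=\R^d$. For all $n,d\ge1$,
\[
\inf_{\hat\lambda}\sup_{\|\Sigma\|\le1}\E_\Sigma\sum_{j=1}^d|\hat\lambda_j-\lambda_j|\asymp d\,\frac{\log(1+\sqrt{d/n})}{\log(1+d)}.
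\]
\end{theorem}

These results concern rates, not sharp constants. The estimators use $U$-statistics of high order, and we make no claim about their computational cost.

\section{Concentration bounds for polynomial statistics}\label{sec:conc}

In this section, $\|\Sigma\|\le1$ and $\tr\Sigma\le r$, where $r\ge1$. From now on,
\[
\eps:=\sqrt{r/n},\qquad\theta:=\log(1+\eps),\qquad\delta:=\delta_{n,r},\qquad\bar\delta:=\bar\delta_{n,r}.
\]
In an eigenbasis of $\Sigma$, write $X_i=(\sqrt{\lambda_a}z_{ia})_a$ with i.i.d.\ standard normal $z_{ia}$. Set $\chi_a:=n^{-1}\sum_i(z_{ia}^2-1)$ and $W:=\sum_a\lambda_a|\chi_a|$. Then $L(f)=\sum_a\lambda_af'(\lambda_a)\chi_a$, so
\[
|L(f)|\le\|f'\|_{[0,1]}W,\qquad|\tr\hat\Sigma_n-\tr\Sigma|\le W.
\]
By Bernstein's inequality for subexponential variables, for $p\ge1$,
\begin{equation}\label{lin}
\|W\|_{L_p}\lesssim r\Bigl(\sqrt{\frac pn}+\frac pn\Bigr),\qquad
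\|L(f)\|_{L_p}\lesssim p\,\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n}.
\end{equation}

For a polynomial $P(x)=\sum_{j=1}^kc_jx^j$ with $k\le n$, define
\[
U(P):=\sum_{j=1}^kc_j\hat M_j,\qquad R(P):=U(P)-\tau_P(\Sigma)-L(P),
\]
and let $V_k:=\sup\{|R(P)|:\deg P\le k,\ P(0)=0,\ \|P'\|_{[0,2]}\le1\}$. Note that $V_1=0$.

\begin{proposition}\label{pr:V}
There is a numerical constant $C_0\ge1$ such that, for all even $p\ge2$ and all $k$ with $pk^2\le n$,
\[
\|V_k\|_{L_p}\le C_0\,pk\theta^2e^{C_0k\theta}.
\]
\end{proposition}

It suffices to prove bounds on $R(P)$ for $\Sigma$ of finite rank. Indeed, project the observations on the first $N$ eigenvectors. As $N\to\infty$, each $R(x^j)$ converges almost surely to its value for the original data, and Fatou's lemma applies. So we regard $z_i=(z_{ia})_a$ as finite-dimensional vectors. For a complex diagonal matrix $B$, let
\[
\xi_j(B):=\frac1{n^{\underline j}}{\sum}^*\tr\bigl(B(z_{i_1}z_{i_1}^T-I)\cdots B(z_{i_j}z_{i_j}^T-I)\bigr).
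\]
Here and below, $T$ denotes transposition without conjugation.

\begin{lemma}\label{lem:hoeff}
Let $B_w:=\Sigma(w-\Sigma)^{-1}$, and let $\Gamma$ be a positively oriented contour around $[0,1]$. If $P(0)=0$ and $\deg P\le k\le n$, then
\[
R(P)=\sum_{j=2}^k\frac1{2\pi\ii j}\oint_\Gamma P'(w)\,\xi_j(B_w)\,dw.
\]
\end{lemma}

\begin{proof}
By linearity, take $P(x)=x^l$ with $l\le k$. Put $Y_i:=X_i\otimes X_i-\Sigma$ and expand
\[
\hat M_l=\frac1{n^{\underline l}}{\sum}^*\tr\bigl((\Sigma+Y_{i_1})\cdots(\Sigma+Y_{i_l})\bigr).
\]
In each term, merge the first and the last powers of $\Sigma$ under the trace. The terms with exactly $j\ge1$ factors $Y$ then add up to
\[
\sum_{b_1+\dots+b_j=l-j}(b_1+1)\,t(b),\qquad t(b):=\frac1{n^{\underline j}}{\sum}^*\tr(\Sigma^{b_1}Y_{i_1}\cdots\Sigma^{b_j}Y_{i_j}).
\]
Since $t(b)$ is invariant under cyclic shifts of $b$, we may replace $b_1+1$ by its cyclic average $l/j$. On the other hand, $Y_i=\Sigma^{1/2}(z_iz_i^T-I)\Sigma^{1/2}$ gives $\xi_j(B_w)=\sum_bt(b)w^{-j-b_1-\dots-b_j}$ for $|w|>1$. Hence the displayed sum equals $(2\pi\ii j)^{-1}\oint lw^{l-1}\xi_j(B_w)\,dw$; both vanish for $j>l$. The terms with $j=0$ and $j=1$ are $\tau_P(\Sigma)$ and $L(P)$.
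\end{proof}

We use two standard Gaussian bounds (see \cite{Pisier,V}). For a polynomial $F$ of a standard normal vector and $p\ge1$,
\begin{equation}\label{poinc}
\|F-\E F\|_{L_p}\lesssim\sqrt p\,\bigl\||\nabla F|\bigr\|_{L_p}.
\end{equation}
For an $N_1\times N_2$ standard Gaussian matrix $G$ with $N_1\ge N_2$, and for $q\ge1$,
\begin{equation}\label{wish}
\bigl\|\|G\|\bigr\|_{L_q}\lesssim\sqrt{N_1+q},\qquad
\bigl\|\|G^TG-N_1I\|\bigr\|_{L_q}\lesssim\sqrt{(N_1+q)(N_2+q)}.
\end{equation}

\begin{lemma}\label{lem:xi}
If $j\ge2$, $p\ge2$ is even and $pj\le n$, then
\[
\|\xi_j(B)\|_{L_p}\le C^jp\,n^{-j/2}\,\|B\|_2^2\,\bigl(\|B\|_2^2+pj\|B\|^2\bigr)^{(j-2)/2}.
\]
\end{lemma}

\begin{proof}
Let $b:=\|B\|>0$ and $D:=\lceil\|B\|_2^2/b^2\rceil$, so that $Db^2\le2\|B\|_2^2$. We first show that
\begin{equation}\label{flat}
\|\xi_j(B)\|_{L_p}\le b^j\|\xi_j(I_D)\|_{L_p},
\end{equation}
where the vectors $z_i$ on the right are $D$-dimensional. Each trace in $\xi_j(B)$ equals
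\[
\sum_{a_1,\dots,a_j}\ \prod_{l=1}^jB_{a_la_l}\bigl(z_{i_la_l}z_{i_la_{l+1}}-\E z_{i_la_l}z_{i_la_{l+1}}\bigr),\qquad a_{j+1}:=a_1.
\]
Expand $\E\,\xi_j^{p/2}\bar\xi_j^{\,p/2}$ by Wick's formula. For fixed sample indices, we get a sum over pairings of the Gaussian factors. Paired factors must have the same sample index and lie in different brackets. This set of pairings depends neither on $B$ nor on the dimension.

Each of the $pj$ coordinate indices occurs in two Gaussian factors, so a pairing splits these indices into cycles. A cycle of length $l$ contributes a factor $\tr(B^u\bar B^{l-u})$ for some $u$. There are no cycles of length one, because the two factors carrying a given coordinate index have different sample indices. For $l\ge2$,
\[
|\tr(B^u\bar B^{l-u})|\le\|B\|_2^2\,b^{l-2}\le\tr\bigl((bI_D)^l\bigr).
\]
Comparing the two expansions term by term proves \eqref{flat}.

Next we remove the restriction to distinct indices. Let $z_i'$ be independent copies of $z_i$, and let $\zeta_i:=z_i+\ii z_i'$. Then $\E(\zeta_i\zeta_i^T\mid z_i)=z_iz_i^T-I$. Let $t_i$ be further independent variables with density $(1+\cos t)/(2\pi)$ on $[-\pi,\pi]$. They satisfy $\E e^{\ii t_i}=1/2$ and $\E e^{\ii lt_i}=0$ for integers $l\ge2$. Therefore
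\begin{equation}\label{cond}
\xi_j(I_D)=\frac{2^j}{n^{\underline j}}\,\E\Bigl[\tr\Bigl(\sum_ie^{\ii t_i}\zeta_i\zeta_i^T\Bigr)^j\Bigm|z_1,\dots,z_n\Bigr].
\end{equation}
The law of $\zeta_i$ is invariant under multiplication by a phase. So the trace in \eqref{cond} has the law of $F:=\tr(Z^TZ)^j$, where $Z=G+\ii G'$ and $G,G'$ are independent $n\times D$ standard Gaussian matrices. The same invariance gives $\E F=0$. Since also $F=\tr(ZZ^T)^j$, we may take $Z$ of size $N_1\times N_2$, with $N_1=n\vee D$ and $N_2=n\wedge D$.

Write $G_\pm:=(G\pm G')/\sqrt2$. Then
\[
Z^TZ=G^TG-G'^TG'+\ii(G_+^TG_+-G_-^TG_-),
\]
so $\|Z^TZ\|$ obeys the second bound in \eqref{wish}. Moreover, $dF=2j\tr((Z^TZ)^{j-1}Z^TdZ)$, whence $|\nabla F|\lesssim j\sqrt{N_2}\,\|Z\|\,\|Z^TZ\|^{j-1}$. Apply \eqref{poinc}, H\"older's inequality and \eqref{wish} with $q=pj\le n$:
\begin{align*}
\|F\|_{L_p}&\le C^j\sqrt{pN_2(N_1+q)}\,\bigl((n+q)(D+q)\bigr)^{(j-1)/2}\\
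&\le C^j\sqrt{pD}\,n^{j/2}(D+q)^{(j-1)/2}\le C^jp\,n^{j/2}D(D+q)^{(j-2)/2}.
\end{align*}
The last step uses $D+q\le2qD$. The lemma follows from \eqref{flat}, \eqref{cond}, Jensen's inequality and $n^{\underline j}\ge(n/e)^j$.
\end{proof}

For $\eta\in(0,1]$, let $\Gamma_\eta$ be the ellipse $\{1-\cos(\phi+\ii\eta):|\phi|\le\pi\}$, with foci $0$ and $2$. Recall Bernstein's bound \cite{DL}: $\|Q\|_{\Gamma_\eta}\le e^{k\eta}\|Q\|_{[0,2]}$ for polynomials of degree at most $k$.

\begin{lemma}\label{lem:contour}
Under the conditions of Lemma \ref{lem:xi}, for every continuous $g\ge0$ on $\Gamma_\eta$,
\[
\Bigl\|\oint_{\Gamma_\eta}g(w)|\xi_j(B_w)|\,|dw|\Bigr\|_{L_p}\le C^jp\,\frac r{n\eta}\,\sup_{w\in\Gamma_\eta}g(w)\Bigl(\frac{r+pj|w|}{n\eta^2}\Bigr)^{(j-2)/2}.
\]
\end{lemma}

\begin{proof}
By symmetry, consider $w=1-\cos(\phi+\ii\eta)$ with $\phi\in[0,\pi]$. Write $\lambda\in[0,1]$ as $1-\cos\alpha$ with $\alpha\in[0,\pi/2]$, so that $\lambda\asymp\alpha^2$. Since $|\sin(x+\ii y)|^2=\sin^2x+\sinh^2y$,
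\[
|w-\lambda|=2\Bigl|\sin\frac{\phi+\alpha+\ii\eta}2\,\sin\frac{\phi-\alpha+\ii\eta}2\Bigr|\asymp(\phi+\alpha+\eta)(|\phi-\alpha|+\eta).
\]
In particular, $|w|\asymp(\phi+\eta)^2$, and
\[
\frac\lambda{|w-\lambda|}\lesssim\frac\alpha{|\phi-\alpha|+\eta}\le\frac{\phi+\eta}\eta.
\]
This gives $\|B_w\|^2\lesssim|w|/\eta^2$. Squaring the first inequality and summing over the eigenvalues, we also get
\[
\|B_w\|_2^2\lesssim\frac r{\eta^2},\qquad\oint_{\Gamma_\eta}\|B_w\|_2^2\,|dw|\lesssim\sum_a\lambda_a\int_\R\frac{du}{(|u|+\eta)^2}\lesssim\frac r\eta.
\]
Now use Minkowski's inequality and Lemma \ref{lem:xi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:V}]
Let $k\ge2$. In the $j$-th term of Lemma \ref{lem:hoeff}, use the contour $\Gamma_{j/k}$. On it, $|P'|\le e^j$ for all $P$ in the definition of $V_k$, and $|w|\le3$. Lemma \ref{lem:contour} and $pk^2\le n$ give
\[
\|V_k\|_{L_p}\le pk\eps^2\sum_{j=2}^kC^j\Bigl(\frac kj\sqrt{\frac{r+pj}n}\Bigr)^{j-2}
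\le pk\eps^2\sum_{j=2}^kC^j\Bigl[\Bigl(\frac{k\eps}j\Bigr)^{j-2}+j^{-(j-2)/2}\Bigr].
\]
Since $(k/j)^{j-2}\le\binom{k-2}{j-2}$, the last sum is $\lesssim(1+C\eps)^{k-2}$. To finish, use $1+C\eps\le e^{C\theta}$ for $C\ge1$, and $\eps\le\theta e^\theta$.
\end{proof}

\section{Bounding the approximation error and the linear term}\label{sec:approx}

We use the following theorem of Gopengauz \cite{G}, transferred to an interval $[0,A]$, where $A\ge2$ is a constant. If $f\in C^m[0,A]$ and $k\ge4m+5$, there is a polynomial $P_k$ of degree at most $k$ such that
\begin{equation}\label{gop}
|f^{(j)}(x)-P_k^{(j)}(x)|\le C_{m,A}\Bigl(\frac{\sqrt x}k\Bigr)^{m-j}\omega\Bigl(f^{(m)},\frac{\sqrt x}k\Bigr),\qquad0\le j\le m,\quad x\in[0,A].
\end{equation}
Here $\omega$ is the modulus of continuity. In particular, $P_k(0)=f(0)$. For $k<4m+5$, we put $P_k:=0$.

\begin{lemma}\label{lem:approx}
For $f\in\Hs$, $k\ge1$ and $x\in[0,A]$,
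\[
|f(x)-P_k(x)|\lesssim xk^{-\gamma},\qquad|f'(x)-P_k'(x)|\lesssim k^{1-s}.
\]
\end{lemma}

\begin{proof}
This is trivial for $k<4m+5$. Otherwise, \eqref{gop} bounds the two errors by $C(\sqrt x/k)^s$ and $C(\sqrt x/k)^{s-1}$. This proves the second claim, and also the first one if $s\ge2$ or $x\ge k^{-2}$. If $s<2$ and $x<k^{-2}$, integrate the bound on $f'-P_k'$ over $[0,x]$.
\end{proof}

For a power of two $k$, let $\mathcal D_k:=\{2,4,\dots,k\}$, with $\mathcal D_1$ empty. Then $P_k=\sum_{i\in\mathcal D_k}(P_i-P_{i/2})$ and $\|(P_i-P_{i/2})'\|_{[0,2]}\lesssim i^{1-s}$. Hence, for $k\le n$,
\begin{equation}\label{tele}
\sup_{f\in\Hs}|R(P_k)|\lesssim\sum_{i\in\mathcal D_k}i^{1-s}V_i.
\end{equation}

\begin{lemma}\label{lem:L}
If $\|\Sigma\|\le1$, $\tr\Sigma\le r$ and $r\ge1$, then
\[
\Bigl\|\sup_{f\in\Hs}|L(f)|\Bigr\|_{\psi_1}\lesssim\frac1{\sqrt n}\times
\begin{cases}\|\Sigma\|_2,&s>3/2,\\ \sqrt r\log(1+r),&s=3/2,\\ r,&s<3/2.\end{cases}
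\]
\end{lemma}

\begin{proof}
Expand $(P_i-P_{i/2})'(x)=\sum_{j<i}c_jT_j(1-x)$ in Chebyshev polynomials. By Parseval's identity, $\sum_jc_j^2\lesssim i^{2-2s}$. By \eqref{lin}, the variables $\zeta_j:=\sum_a\lambda_aT_j(1-\lambda_a)\chi_a$ satisfy $\|\zeta_j\|_{L_p}\lesssim p\|\Sigma\|_2/\sqrt n$. The Cauchy--Schwarz inequality gives, for each power of two $k$,
\[
\sup_{f\in\Hs}|L(f)|\lesssim\sum_{i\in\mathcal D_k}i^{1-s}\Bigl(\sum_{j<i}\zeta_j^2\Bigr)^{1/2}+k^{1-s}W.
\]
For $p\ge2$, the $L_p$-norm of the right side is $\lesssim pn^{-1/2}\bigl(\|\Sigma\|_2\sum_{i\in\mathcal D_k}i^{3/2-s}+k^{1-s}r\bigr)$. In the three cases, take $k\to\infty$, $k\asymp r$ and $k=1$, respectively.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

Concavity of the logarithm gives $\theta\ge n^{-1/2}\log(1+\sqrt r)$. Also, $\log(n+r)\le\log n+2\theta$. These two inequalities imply
\begin{equation}\label{elem}
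n^{-1/2}\lesssim\delta\le1,\qquad\frac\delta{\log(1+n)}\lesssim\bar\delta\le\delta,\qquad\bar\delta\gtrsim\frac1{\log(1+n)}\ \text{ if }r\ge n.
\end{equation}
If $r\ge n^\alpha$ for a fixed $\alpha>0$, then $\delta\asymp\bar\delta$.

\begin{proof}[Proof of Theorem \ref{th:up} and Corollary \ref{cor}]
Denote the supremum in \eqref{up} by $\Delta$. It suffices to prove that
\begin{equation}\label{tail}
\PP\{\Delta>Cp\,\mathcal E_{n,r}\}\le4e^{-p}\qquad\text{for all even }p\ge2.
\end{equation}
The corollary then follows from \eqref{lin} and Lemma \ref{lem:L}.

There are constants $A\ge3$ and $c\in(0,1]$ such that the event $\Omega:=\{3\|\Sigma\|\le\hat a\le A\}$ has probability at least $1-2e^{-cn}$. In case (A), this is trivial. In case (B), we have $\|\hat\Sigma_n\|\ge\lambda_1(1+\chi_1)$. Also, $\|\hat\Sigma_n\|\lesssim\|\Sigma\|$ with probability at least $1-e^{-n}$ when $r\lesssim n$; see \cite{KL}.

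Since $|f(x)|\le x$, condition \eqref{fit} gives $\Delta\le9(r+W)$. For $p>cn$, \eqref{lin} yields $\|\Delta\|_{L_p}\lesssim pr/n$, and \eqref{tail} follows from Markov's inequality. So assume that $p\le cn$.

\emph{Step 1: choice of the degree.} For even $p\le n$, put
\[
v:=\sqrt{r/p},\qquad\delta(p):=\theta/\log(1+v).
\]
By concavity, $\delta(p)\ge\sqrt{p/n}$. Let $c_0\le1/(2C_0)$ be a small numerical constant, and let $k$ be the largest power of two not exceeding $1\vee(c_0/\delta(p))$. Then $pk^2\le n$ and $1/k\lesssim\delta(p)$. If $k\ge2$, then $k\le c_0\sqrt{n/p}$ and
\begin{equation}\label{ktheta}
k\theta e^{C_0k\theta}\le c_0\sqrt{1+v}\,\log(1+v)\le c_0v.
\end{equation}
In that case, \eqref{lin} and Proposition \ref{pr:V} give, for $c_0$ small enough,
\begin{equation}\label{small}
k\|W+V_k\|_{L_p}\le Cc_0r+C_0c_0^2pv^2\le\frac r{2e}.
\end{equation}

\emph{Step 2: $\PP(\Omega\cap\{\hat k<k\})\le e^{-p}$.} We may assume $k\ge2$. Admissibility is invariant under the change $(X_i,\hat a)\mapsto(tX_i,t^2\hat a)$. So, in this step only, assume that $\|\Sigma\|=1$, $\tr\Sigma=r$ and $\hat a\ge3$. By \eqref{small}, outside an event of probability at most $e^{-p}$ we have $2k(W+V_k)\le r$. In particular, $\tr\hat\Sigma_n\ge r/2$.

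Let $Q$ be a polynomial of degree less than $k$. Markov's inequality for polynomials gives $\|Q'\|_{[0,\hat a]}\le2n^2\hat a^{-1}\|Q\|_{[0,\hat a]}$, and hence $\|Q\|_{[0,\hat a]}\le2\|Q\|_{\mathcal X}$. Bernstein's inequality $|Q'(x)|\le(k-1)\|Q\|_{[0,3]}/\sqrt{x(3-x)}$ gives $\|(xQ)'\|_{[0,2]}\le2k\|Q\|_{[0,3]}$. Thus
\[
|U(xQ)|\le\bigl(r+2k(W+V_k)\bigr)\|Q\|_{[0,3]}\le4r\|Q\|_{\mathcal X}\le8\tr\hat\Sigma_n\,\|Q\|_{\mathcal X}.
\]
By the Hahn--Banach theorem, $U(xQ)=\int Q\,d\nu$ for all such $Q$, where $\nu$ is a signed measure on $\mathcal X$ with $|\nu|(\mathcal X)\le8\tr\hat\Sigma_n$. The measure $x^{-1}\nu(dx)$ solves \eqref{fit}, so $k$ is admissible.

\emph{Step 3: the error.} On $\Omega\cap\{\hat k\ge k\}$, we have $\int P_k\,d\hat\mu_n=U(P_k)$. Therefore
\[
\hat T_f-\tau_f(\Sigma)-L(f)=\int(f-P_k)\,d(\hat\mu_n-\mu_\Sigma)-L(f-P_k)+R(P_k).
\]
By \eqref{fit}, Lemma \ref{lem:approx} and \eqref{tele}, on this event $\Delta\lesssim\Delta_1+\Delta_2$, where
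\[
\Delta_1:=k^{-\gamma}(r+W)+k^{1-s}W,\qquad\Delta_2:=\sum_{i\in\mathcal D_k}i^{1-s}V_i.
\]
We show that both have $L_p$-norm $\lesssim p\,\mathcal E_{n,r}$. Together with Step 2 and Markov's inequality, this proves \eqref{tail}.

Since $k\|W\|_{L_p}\lesssim r$, we have $\|\Delta_1\|_{L_p}\lesssim r\delta(p)^\gamma$. If $p\le\sqrt r$, then $\delta(p)\lesssim\delta$. If $\sqrt r<p\le r$, then $\delta(p)\lesssim\delta\log(1+r)\lesssim\delta\log p$. If $p>r$, then $\delta(p)^\gamma\lesssim(p/n)^{\gamma/2}$. The last quantity is at most $p/n$ for $\gamma\ge2$, and it is $\lesssim p\delta^\gamma$ for $\gamma<2$ by \eqref{elem}. In every case, $r\delta(p)^\gamma\lesssim p\,\mathcal E_{n,r}$.

By Proposition \ref{pr:V},
\begin{equation}\label{D2}
\|\Delta_2\|_{L_p}\lesssim p\theta^2\sum_{i\in\mathcal D_k}i^{2-s}e^{C_0i\theta}.
\end{equation}
The terms with $i\theta\le1$ contribute $\lesssim p\ell r/n$ if $s\ge2$, and $\lesssim p\theta^s$ if $s<2$. By \eqref{ktheta}, the terms with $i\theta>1$ contribute
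\[
\lesssim p\theta^s\sum_{i\in\mathcal D_k}i\theta e^{C_0i\theta}\lesssim p\theta^s\sqrt r.
\]
Finally, $\theta^s\sqrt r=\delta^s\sqrt r\log^s(1+r)\lesssim r\delta^\gamma$.
\end{proof}

For small $r$ and $s\le3/2$, we still have to replace $\log(1+r)$ by $\log n$. We do this by using polynomials of higher degree near zero only.

\begin{proposition}\label{pr:corner}
Let $1<s\le3/2$, $n\ge n_0(s)$ and $1\le r\le\sqrt n$. There are estimators $T(f)$, $f\in\Hs$, such that, for all $\Sigma\in\mathcal S(r)$,
\[
\Bigl\|\sup_{f\in\Hs}|T(f)-\tau_f(\Sigma)-L(f)|\Bigr\|_{L_2}\lesssim r\bar\delta^{\,\gamma}.
\]
\end{proposition}

\begin{proof}
Here $\eps\le n^{-1/4}$, $\gamma=2s-2$ and $\bar\delta\asymp\eps/\log n$. Since $\eps^{2-s}\le n^{-1/8}$,
\begin{equation}\label{slack}
\eps^sn^{1/20}\log^2n\lesssim\bar\delta^{\,\gamma}.
\end{equation}
Let $k$ be the power of two with $1/4<k\eps\le1/2$. Let $K:=\lfloor c\eps^{-1}\log n\rfloor$, where $c>0$ is a small numerical constant. For large $n$, we have $9\le k\le K\le n/4$. Define
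\[
H(x):=(P_K(x)-P_k(x))(1-x/2)^K,\qquad P:=P_k+H,\qquad T(f):=U(P).
\]
Then $T(f)-\tau_f(\Sigma)-L(f)=\tau_{P-f}(\Sigma)+L(P-f)+R(P_k)+R(H)$. We bound the four terms uniformly in $f$.

For $x\in(0,1]$, we have $0\le1-(1-x/2)^K\le1\wedge Kx$. By Lemma \ref{lem:approx} and \eqref{gop},
\[
\frac{|f(x)-P(x)|}x\lesssim K^{-\gamma}+\Bigl(\frac{\sqrt x}k\Bigr)^s\Bigl(\frac1x\wedge K\Bigr)\le K^{-\gamma}+K^{1-s/2}k^{-s}\lesssim K^{-\gamma}.
\]
The last step holds because $K/k\lesssim\log n$, $K\gtrsim n^{1/4}$ and $s<2$. So $|\tau_{P-f}(\Sigma)|\lesssim r\bar\delta^\gamma$.

Next, $H'(x)=(1-x/2)^{K-1}Q(x)$, where $\deg Q\le K$ and
\[
\|Q\|_{[0,2]}\lesssim k^{1-s}+Kk^{-s}\lesssim\eps^{s-1}\log n.
\]
Hence $|L(P-f)|\lesssim W\eps^{s-1}\log n$, and this has $L_2$-norm $\lesssim r\eps^s\log n$. By \eqref{tele} and Proposition \ref{pr:V}, $\sup_f|R(P_k)|$ has $L_2$-norm $\lesssim\eps^s$. Both bounds are $\lesssim r\bar\delta^\gamma$ by \eqref{slack}.

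For $R(H)$, use Lemma \ref{lem:hoeff} with $\eta=j/(2K)$ in the $j$-th term, $2\le j\le2K$. On $\Gamma_\eta$, we have $|1-w/2|=\cosh\eta-|w|/2\le e^{\eta-|w|/2}$. Thus
\[
|H'(w)|\le\|Q\|_{[0,2]}\,e^{j-(K-1)|w|/2}.
\]
Apply Lemma \ref{lem:contour} with $p=2$, using $r+2j|w|\le r(1+2j|w|)$. If $2j^2\le K-1$, then $(1+2j|w|)^{(j-2)/2}\le e^{(K-1)|w|/2}$. Otherwise, bound this power by $(7j)^{(j-2)/2}$. We get
\[
\Bigl\|\sup_f|R(H)|\Bigr\|_{L_2}\lesssim\eps^s\log^2n\,\Bigl[\sum_{2j^2<K}C^j\Bigl(\frac{K\eps}j\Bigr)^{j-2}+\sum_{2j^2\ge K}C^j\Bigl(\frac{K\eps}{\sqrt j}\Bigr)^{j-2}\Bigr],
\]
where $j\ge2$ and $C$ is numerical. The first sum is $\lesssim e^{CK\eps}\le n^{1/20}$ for $c$ small enough. In the second sum, $K\eps\le\log n$ and $j\gtrsim n^{1/8}$, so it is bounded for large $n$. Now use \eqref{slack} again.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:minimax}]
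Up to a constant factor, $\mathcal E_{n,r}$ is nondecreasing in $r$. Hence \eqref{up} holds uniformly over $\mathcal S(r)$ for estimator (A). We have $\ell r/n\lesssim\eps$ if $r\le n$, and $\ell r/n\lesssim r\bar\delta^\gamma$ if $r\ge n$, by \eqref{elem}.

Suppose that $s>3/2$, so that $\gamma>1$. If $r\le n^{(\gamma-1)/(\gamma+1)}$, then $r\delta^\gamma\lesssim r\eps^\gamma\le\eps$. Otherwise, $\delta\asymp\bar\delta$. For any $s$, we also have $\delta\asymp\bar\delta$ if $r\ge\sqrt n$ or $n<n_0(s)$. In all these cases put $T(f):=\hat T_f$. In the remaining case, use Proposition \ref{pr:corner}. We obtain
\[
\Bigl\|\sup_{f\in\Hs}|T(f)-\tau_f(\Sigma)-L(f)|\Bigr\|_{L_2}\lesssim\eps+r\bar\delta^\gamma.
\]
Since $\|\Sigma\|_2^2\le r$, \eqref{lin} gives the upper bound in \eqref{rate}. By Lemma \ref{lem:L}, the $L_2$-norm of $\sup_f|T(f)-\tau_f(\Sigma)|$ is bounded by the right side of \eqref{ratemu}. For $s<3/2$, this uses $r/\sqrt n\lesssim r\bar\delta^\gamma$, which follows from \eqref{elem} and $\gamma<1$.

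It remains to turn the estimators of Proposition \ref{pr:corner} into a measure. Take a countable subset of $\mathcal S(r)$ whose spectra are $\ell_1$-dense among those of $\mathcal S(r)$. Let $\tilde\Sigma$ be its first element that minimizes $\sup_f|T(f)-\tau_f(\cdot)|$ to within a given $\kappa>0$. Then
\begin{equation}\label{proj}
\sup_f|\tau_f(\tilde\Sigma)-\tau_f(\Sigma)|\le2\sup_f|T(f)-\tau_f(\Sigma)|+\kappa,
\end{equation}
and we take $\tilde\mu:=\mu_{\tilde\Sigma}$ with $\kappa$ small.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:eig}]
Take $r=d$, and let $k$ be as in Step 1 above, with $p=2$. Then $1/k\lesssim\delta(2)\asymp\delta$. If $n=1$ or $k<9$, then $\delta\gtrsim1$ and the claim is trivial. Otherwise, consider all $f\in C^1$ with $f(0)=0$ and $|f'|\le1$. By \eqref{gop} with $m=1$, we have $\|f-P_k\|_{[0,2]}\lesssim1/k$ and $\|P_k'\|_{[0,2]}\lesssim1$. By \eqref{small},
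\[
\E\sup_f|U(P_k)-\tau_f(\Sigma)|\lesssim d/k+\E(W+V_k)\lesssim d\delta.
\]
Choose a $d\times d$ covariance matrix $\tilde\Sigma$ as in \eqref{proj}. By the Kantorovich--Rubinstein duality, the left side of \eqref{proj} equals $\sum_j|\lambda_j(\tilde\Sigma)-\lambda_j|$.
\end{proof}

\section{Proofs of lower bounds and related results}\label{sec:lower}

We need two classical facts. The first is duality (see \cite{LNS,WY}). If $g$ is continuous on a compact interval $I$, there are probability measures $\nu_0,\nu_1$ on $I$ with equal moments up to order $k$ and
\begin{equation}\label{dual}
\int g\,d\nu_1-\int g\,d\nu_0=2E_k(g;I).
\end{equation}
The second consists of Bernstein's lower bounds (see \cite[Chapter VII]{T}). For all $k\ge1$,
\begin{equation}\label{bern}
E_k(x_+^s;[-1,1])\ge c_sk^{-s}\quad(s>0),\qquad E_k(x^\alpha;[0,1])\ge c_\alpha k^{-2\alpha}\quad(0<\alpha<1),
\end{equation}
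with positive constants $c_s,c_\alpha$.

The next lemma shows that one multiple eigenvalue can hide many other eigenvalues. The replacement of one direction at a time is as in \cite{Wang}. The second moment calculation for a single spike is standard; see, for example, \cite{BR}.

\begin{lemma}\label{lem:tv}
Let $d,N\ge1$, $y>0$ and $\rho\in(0,1]$. Let $\nu_0,\nu_1$ be probability measures on $[y(1-\rho),y]$ with equal moments up to order $k$. Let
\[
\Sigma=O\diag(\Lambda_0,\,yI_{d-1},\,x_1,\dots,x_N)\,O^T.
\]
Here $\Lambda_0$ is a fixed covariance matrix, possibly empty, the $x_l$ are i.i.d.\ with law $\nu_i$, and $O$ is an independent Haar orthogonal matrix. Let $\PP_i$ be the resulting marginal law of $(X_1,\dots,X_n)$. Then
\[
\TV(\PP_0,\PP_1)\le\frac N2\Bigl(\sum_{j>k}b_j\rho^{2j}\Bigr)^{1/2},\qquad b_j:=\prod_{l=0}^{j-1}\frac{n+2l}{d+2l}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb Q_h$ be the marginal law of $n$ observations from $N(0,I_d+huu^T)$, where $u$ is uniform on the unit sphere and common to all observations. Let $\bar{\mathbb Q}_i$ be the mixture of $\mathbb Q_h$ with $h=x/y-1\in[-\rho,0]$ and $x\sim\nu_i$.

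Change the laws of $x_1,\dots,x_N$ from $\nu_0$ to $\nu_1$ one at a time. At step $l$, only the block $\diag(yI_{d-1},x_l)$ changes. By invariance of Haar measure, we may conjugate this block by an independent Haar matrix, which turns it into $y(I_d+huu^T)$. The other coordinates are independent of this block before the rotation $O$ is applied. So the two laws compared at step $l$ are the images of $\bar{\mathbb Q}_0$ and $\bar{\mathbb Q}_1$ under the same Markov kernel. Hence $\TV(\PP_0,\PP_1)\le N\TV(\bar{\mathbb Q}_0,\bar{\mathbb Q}_1)$.

Suppose that $\rho<1$. Let $u'$ be an independent copy of $u$, and write $(a)_j:=a(a+1)\cdots(a+j-1)$. A Gaussian integral and the formula $\E\langle u,u'\rangle^{2j}=(1/2)_j/(d/2)_j$ give
\[
\int\frac{d\mathbb Q_h}{d\mathbb Q_0}\frac{d\mathbb Q_{h'}}{d\mathbb Q_0}\,d\mathbb Q_0=\E\bigl(1-hh'\langle u,u'\rangle^2\bigr)^{-n/2}=\sum_{j\ge0}\frac{(1/2)_j}{j!}\,b_j(hh')^j.
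\]
By the Cauchy--Schwarz inequality,
\[
4\TV(\bar{\mathbb Q}_0,\bar{\mathbb Q}_1)^2\le\sum_{j\ge0}b_j\Bigl(\int h^j\,d(\nu_1-\nu_0)\Bigr)^2\le\sum_{j>k}b_j\rho^{2j}.
\]
For $\rho=1$, apply this bound with $th$ in place of $h$ and let $t\uparrow1$. Total variation distance is lower semicontinuous under weak convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fixed}]
Apply Lemma \ref{lem:tv} with $\Lambda_0$ empty, with $d=N=\lfloor(r+1)/2\rfloor\in[r/3,r]$, and with the measures from \eqref{dual} for $g=f$. The matrices $\Sigma$ have size $2d-1\le r$ and belong to $\mathcal S(r)$.

We claim that $\TV(\PP_0,\PP_1)\le2^{-k}$. For all $l\ge0$,
\[
(2\rho)^2\frac{n+2l}{d+2l}\le\frac3{64}\Bigl(1\wedge\frac{n+2l}r\Bigr).
\]
Hence, for any $k_0\le k$,
\[
\sum_{j>k}b_j\rho^{2j}\le4^{-k}\sum_{j>k_0}b_j(2\rho)^{2j}\le4^{-k}q^{k_0},\qquad q:=\frac3{64}\Bigl(1\wedge\frac{n+2k_0}r\Bigr).
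\]
It suffices to find $k_0\lesssim\log(1+r)/\log(2+r/n)$ with $q^{k_0}\le r^{-2}$. This ratio of logarithms is at least $1/2$, so a constant $k_0$ works for bounded $r$. For large $r$, take $k_0:=\lceil4\log(1+r)/\log(2+r/n)\rceil\le\sqrt r$. Then $q\le\frac9{64}(1\wedge\sqrt{n/r})\le(2+r/n)^{-1/2}$, and the claim follows.

Under both priors, $\tau_f(\Sigma)=(d-1)f(y)+\sum_lf(x_l)$ lies in a fixed interval of length $N\osc(f;I)$. Projecting an estimator $T$ on this interval does not increase its error. If $\E_\Sigma|T-\tau_f(\Sigma)|\le\Delta$ for all these $\Sigma$, then comparing the two prior means gives
\[
2NE_k(f;I)\le2\Delta+\Bigl|\int T\,d(\PP_1-\PP_0)\Bigr|\le2\Delta+2^{-k}N\osc(f;I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{th:minimax} and \ref{th:eig}]
\emph{The term $\sqrt{r/n}$.} As in \cite{K24}, use two hypotheses. Let $d=\lfloor r\rfloor$, $\Sigma_0=\frac34I_d$ and $\Sigma_1=(\frac34+\frac1{4\sqrt{nd}})I_d$. The Kullback--Leibler divergence of the second sample law from the first is at most $1/36$, while $\tau_{f_s}(\Sigma_1)-\tau_{f_s}(\Sigma_0)\gtrsim\sqrt{d/n}$. Hence $\M_{n,r}(f_s)\gtrsim\sqrt{r/n}$.

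\emph{The function $f(x)=(x-1/2)_+^s$, $s\ge1$.} In Proposition \ref{pr:fixed}, take $y=1/(2-\rho)$. Then $I$ has center $1/2$ and half-length $h\asymp\rho$. By \eqref{bern}, $E_k(f;I)\ge c_s(h/k)^s$, while $\osc(f;I)=h^s$. Choose an allowed $k\asymp\log(1+r)/\log(2+r/n)$ so large that $2^{-k}\le c_sk^{-s}/2$. The risk is then
\[
\gtrsim r(\rho/k)^s\asymp r\delta^s\ge r\bar\delta^{\,s}.
\]
This proves \eqref{rate} for $s\ge2$. For $s=1$ and $r=d$, it proves the lower bound in Theorem \ref{th:eig}, because $|\sum_jf(\hat\lambda_j)-\tau_f(\Sigma)|\le\sum_j|\hat\lambda_j-\lambda_j|$.

\emph{The function $f(x)=x^s$, $1<s<2$.} Let $M$ be a large constant depending on $s$. Until the last line of this part, the other constants do not depend on $M$. Put
\[
d:=\lceil M(n+r)\rceil,\qquad y:=\frac r{4d},\qquad k:=\Bigl\lceil\frac{12\log d}{\log(d/n)}\Bigr\rceil\lesssim\log d,\qquad\kappa:=\frac c{k^2}.
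\]
The substitution $x=\kappa+(1-\kappa)t$ and \eqref{bern} give, for $c$ small enough,
\[
E_k(x^{s-1};[\kappa,1])\ge E_k(t^{s-1};[0,1])-\kappa^{s-1}\gtrsim k^{2-2s}.
\]
Let $\pi_0,\pi_1$ be the measures in \eqref{dual} for the function $x^{s-1}$ on $[\kappa y,y]$. We reweight them as in \cite{WY}. Let $N:=\lceil r/(8\kappa y)\rceil\lesssim dk^2$. Let $\nu_i$ equal $\frac r{8Nx}\pi_i(dx)$ on $[\kappa y,y]$, with the remaining mass placed at $0$. These are probability measures on $[0,y]$ with equal moments up to order $k$.

Apply Lemma \ref{lem:tv} with $\Lambda_0=(1)$ and $\rho=1$. For $M$ large, $k\le\sqrt d$ and
\[
b_k\le\Bigl(\frac{n+2k}d\Bigr)^k\le\Bigl(3\sqrt{\frac nd}\Bigr)^k\le\Bigl(\frac nd\Bigr)^{k/3}\le d^{-4}.
\]
Summing the identity $(d-n-2)b_j=(d+2j-2)b_j-(d+2j)b_{j+1}$ over $j\ge k$ gives $\sum_{j\ge k}b_j\le2b_k$. So $\TV(\PP_0,\PP_1)\lesssim k^2/d$, which is at most $1/4$ for $M$ large.

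Under both priors, $\sum_lx_l$ has mean $r/8$ and variance at most $ry/8$. It therefore exceeds $r/4$ with probability at most $2/d$. Otherwise, $\tr\Sigma\le1+r/2\le r$; since $\|\Sigma\|=1$, this means that $\Sigma\in\mathcal S(r)$. The prior means of $\tau_f(\Sigma)$ differ by
\[
S:=\frac r8\int x^{s-1}\,d(\pi_1-\pi_0)\gtrsim r\Bigl(\frac y{k^2}\Bigr)^{s-1}.
\]
The prior variances are at most $ry^{2s-1}/8\lesssim S^2k^4/d$. So, for $M$ large, under each prior and with probability at least $7/8$, we have $\Sigma\in\mathcal S(r)$ and $\tau_f(\Sigma)$ is within $S/4$ of its mean.

Let $T$ have $L_2$-risk at most $\Delta$ on $\mathcal S(r)$. Test between the priors by comparing $T$ with the midpoint of the two means. The sum of the error probabilities is at least $3/4$ and at most $2(1/8+16\Delta^2/S^2)$. Thus $\Delta\ge S/8$. With $M$ now fixed, $y/k^2\asymp\bar\delta^2$, and \eqref{rate} follows.

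\emph{The logarithm at $s=3/2$.} The bounds above also apply to the left side of \eqref{ratemu}. It remains to prove the lower bound $\sqrt{r/n}\log r$ for $s=3/2$. We may assume that $r$ is large. We may also assume that $r\le\sqrt n$, since otherwise $r\bar\delta\asymp r\delta\gtrsim r/\sqrt n$.

Let $d\in(r/2,r]$ be a power of two. Put $x_i:=\frac14+\frac i{2d}$ for $1\le i\le d$, and $h:=c/\sqrt n$ with a small $c\le1/8$. Let $\Sigma_\omega:=\diag(x_i+h\omega_i)$, with independent uniform signs $\omega_i$. Given the data, draw an independent copy $\omega'$ from the posterior. The pairs $(\omega_i,\omega_i')$ are independent, and each of them is exchangeable. The two possible laws of the $i$-th coordinates of the sample are within $1/2$ in total variation. Since $\omega_i'$ is a randomized test between them, $\PP\{\omega_i\ne\omega_i'\}\ge1/4$. By the triangle inequality, Jensen's inequality and the contraction principle, any estimator $\tilde\mu$ satisfies
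\begin{equation}\label{rad}
\E\|\tilde\mu-\mu_{\Sigma_\omega}\|_{\Hs}\ge\frac12\E\|\mu_{\Sigma_\omega}-\mu_{\Sigma_{\omega'}}\|_{\Hs}\ge\frac18\E\sup_{f\in\Hs}\sum_i\sigma_i\bigl(f(x_i+h)-f(x_i-h)\bigr),
\end{equation}
where the $\sigma_i$ are independent uniform signs.

Fix a smooth $\psi$ supported in $[0,1]$, with $\psi'=1$ on $[1/4,3/4]$. Let
\[
\psi_{lj}(x):=2^{-3l/2}\psi(2^lx-j),\qquad2\le l<\log_2d,\quad2^l/4\le j<3\cdot2^l/4.
\]
For any choice of signs, $f=c'\sum\pm\psi_{lj}$ belongs to $\mathcal H_{3/2}$ if $c'$ is small. Indeed, level $l$ contributes $\lesssim2^{-l/2}$ to $|f'|$ and $\lesssim2^{-l/2}\wedge2^{l/2}|x-y|$ to $|f'(x)-f'(y)|$. Since $2^lh\le1/8$, for each $(l,j)$ at least $d2^{-l-1}$ indices $i$ satisfy $\psi_{lj}(x_i+h)-\psi_{lj}(x_i-h)=2h2^{-l/2}$. Choose the signs optimally and use Khintchine's inequality. The right side of \eqref{rad} is then
\[
\gtrsim\sum_{l,j}h\sqrt d\,2^{-l}\gtrsim\sqrt{r/n}\,\log r.\qedhere
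\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
For $r=n^\alpha$, we have $\sqrt{r/n}=o(r\delta^s)$, so sufficiency follows from Theorem \ref{th:minimax}.

Conversely, suppose that $\M_{n,r}(f)=O(r\delta^s)$. Constants may now depend on $f$ and $\alpha$. Extend $f$ by zero to $\R$, and choose $b>0$ such that its support lies in $[b,1-b]$. Put $h:=b\rho/4$ and $k:=\lceil C\log n\rceil$, with $C$ so large that Proposition \ref{pr:fixed} applies and $2^{-k}\lesssim\delta^s$. An interval $[x-h,x+h]$ that meets the support of $f$ lies in $[y(1-\rho),y]$, where $y=x+h\le1$. Hence
\begin{equation}\label{local}
\sup_{x\in\R}E_k(f;[x-h,x+h])\lesssim\delta^s.
\end{equation}

We turn these local approximations into a global one. Fix a real Schwartz function $\varphi_0$ whose Fourier transform equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. Let
\[
\varphi(u):=\varphi_0(u)\Bigl(\frac{\sin(u/k)}{u/k}\Bigr)^k.
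\]
The second factor is the characteristic function of a law on $[-1,1]$. So the Fourier transform of $\varphi$ equals $1$ on $[-1,1]$ and vanishes outside $[-4,4]$. In particular, convolution with $\varphi$ preserves polynomials. Set $t_n:=4k/h\asymp1/\delta$ and
\[
g_n(x):=\int f(x-u/t_n)\varphi(u)\,du.
\]
This is a bounded entire function of exponential type at most $4t_n$.

Fix $x$, and let $Q$ be the best approximating polynomial in \eqref{local}. Then
\[
f(x)-g_n(x)=(f-Q)(x)-\int(f-Q)(x-u/t_n)\,\varphi(u)\,du.
\]
The first term and the integral over $|u|\le4k$ are $\lesssim\delta^s$. For $|u|>4k$, Chebyshev's bound on the growth of polynomials gives $|Q(x-u/t_n)|\le2\|f\|_\R(|u|/(2k))^k$, while $|\varphi(u)|\le|\varphi_0(u)|(k/|u|)^k$. So the rest of the integral is $\lesssim2^{-k}\lesssim\delta^s$.

Thus $\|f-g_n\|_\R\lesssim t_n^{-s}$, where $t_n\to\infty$ and $t_{n+1}/t_n$ is bounded. It follows that the uniform distance from $f$ to the bounded entire functions of exponential type at most $t$ is $O(t^{-s})$. For noninteger $s$, Bernstein's inverse theorem \cite[Chapter VI]{T} states that such a function has $\lfloor s\rfloor$ bounded derivatives, the last of which is H\"older of order $s-\lfloor s\rfloor$. This completes the proof.
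\end{proof}

\end{document}
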